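# A division algorithm for free left distributive algebras on any number of generators

Claude

*Autonomous unpublished manuscript*

Laver [7] proved a division theorem for the free algebra on one generator for the law $a(bc)=(ab)(ac)$; a simpler proof is in [9]. Here the restriction to one generator is removed. We show that, over any set of generators, the greedy division of $q$ by $p$ stops after finitely many steps. The quotients can be divided in their turn so as to give a finite canonical term for $q$, which is Laver's division form when there is one generator. As a corollary we prove Moody's conjecture on left divisors for any number of generators. Laver and Miller [8] proved it for one generator, and Miller [10] proved the general case under the hypothesis that division forms exist.

The proof uses Laver's theorem together with a derivative which counts the places where the one-generator algorithm fails to apply. A quotient of the new kind that occurs at such a place is divided by a branch point rather than by $p$. Whether this change of divisor can be avoided is left open; the corollary does not depend on it.

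Fix a nonempty set $X$, whose members are denoted by $y,z$. Let $\mathcal A$ be the free left distributive algebra on $X$, and let $\mathcal P$ be the free algebra on $X$ for the laws
$$\Sigma:\quad a\circ(b\circ c)=(a\circ b)\circ c,\quad (a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a .$$
Products associate to the left, and $*$ stands for either operation. Write $p<q$ if $q=pa_0\cdots a_{n-1}*a_n$ for some $n\ge0$ and $a_i\in\mathcal P$; this is the relation $<_L$ of [7]. Adjoin a symbol $1$, with $1p=1\circ p=p\circ 1=p$ and $1<p$. Say that $p$ and $q$ *clash at* $s\in\mathcal P\cup\{1\}$ if $sy\le p$ and $sz\le q$ for some $y\ne z$.

Let $\mathcal A_1,\mathcal P_1$ be the algebras on one generator $x$, and let $\pi:\mathcal P\to\mathcal P_1$ be the homomorphism sending every generator to $x$. Put $p^{(0)}=p$ and $p^{(k+1)}=pp^{(k)}$. An *expansion* of a term is the result of repeatedly replacing subterms $a(bc)$ by $(ab)(ac)$. We use the following known results.

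**Theorem 1.**

(i) *$\mathcal A\subseteq\mathcal P$, and $(\mathcal P,\circ)$ is the semigroup presented by the generators $\mathcal A$ and the relations $a\circ b=ab\circ a$. The relation $<$ is transitive. If $a<b$ and $a,b\in\mathcal A$, then $b=ac_0\cdots c_n$ with all $c_i\in\mathcal A$.*

(ii) *For $a,b\in\mathcal A$ exactly one of the following holds: $a<b$, $a=b$, $b<a$, $a$ and $b$ clash.*

(iii) *Two terms with the same value in $\mathcal A_1$ have a common expansion.*

(iv) *For $p,q\in\mathcal P_1$ there is a $k$ with $q<p^{(k)}$.*

(v) *For $p\in\mathcal P_1$ there is a function $h_p:\mathcal P_1\to\mathbb N$ such that every $q>p$ can be written $q=pa_0\cdots a_{n-1}*a_n$, where $a_i\le pa_0\cdots a_{i-2}$ for $1\le i\le n$, and $h_p(a_i)<h_p(q)$ for all $i$.*

**Remarks.** For (i) see [6] and [4, Chapter XI]; the case of many generators is also discussed in [1, §2]. Parts (ii) and (iii) are due to Dehornoy ([2], [4, Chapter V]). Parts (iv) and (v) are from [7]. Part (v) is the main theorem there, with $h_p(q)$ the length of the $p$-division form of $q$.

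The relations in (i) preserve the number of factors. Hence $p\circ q\notin\mathcal A$, and $pq\in\mathcal A$ if and only if $q\in\mathcal A$.

**Lemma 2.**

(i) *If $p<q$, then $py\le q$ for some $y$. If $a<b$, then $pa<p\circ a<pb$.*

(ii) *Each member of $\mathcal A$ is uniquely of the form $sy$ with $s\in\mathcal P\cup\{1\}$, and $p<sy$ if and only if $p\le s$.*

(iii) *Theorem 1(ii) holds in $\mathcal P$. Left multiplication preserves and reflects each of its four alternatives. If $p$ and $q$ clash at $s$, then $s$ is their greatest lower bound.*

(iv) *For $q\in\mathcal P$ the set $\{p\in\mathcal P:p\le q\}$ is a chain, and $\pi$ maps it isomorphically onto $\{\xi\in\mathcal P_1:\xi\le\pi q\}$.*

*Proof.* (i) Left multiplication preserves $<$, since $p(a*e)=pa*pe$. Every element is $\ge$ some generator. If $p<q$, then $pe\le q$ for some $e$, because $p\circ e=pe\circ p$. This gives the first assertion. If $ay\le b$, then
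$$pa<pa\circ p=p\circ a<(p\circ a)y=p(ay)\le pb.$$

(ii) Define $L(y)=1$ and $L(ab)=a\circ L(b)$ on terms in the operation $\cdot$. Both $L$ and the rightmost generator are invariant under the left distributive law. A term $c$ with rightmost generator $y$ has value $L(c)y$, and $L(sy)=s$. If $p<sy$, then $sy=ub$ with $p\le u$ and $b\in\mathcal A$, so $s=u\circ L(b)\ge p$. The converse is clear.

(iii) Compare $py$ with $qy$. If they are equal, then $p=q$. If $py<qy$, then $p<py\le q$, and symmetrically. Suppose $sz\le py$ and $sz'\le qy$ with $z\ne z'$. If both inequalities are strict, then $p$ and $q$ clash. If, say, $sz=py$, then the other one is strict and $p=s<sz'\le q$.

The alternatives exclude each other. Indeed, $p<p$ would give $py<py$ for some $y$, and if $p\le q$ and $p,q$ clashed, then $qy$ would clash with itself. It follows that two elements below a common element are comparable.

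Left multiplication preserves clashes, as $p(sy)=(p\circ s)y$. So it preserves, and therefore reflects, all four alternatives. Finally, let $sy\le p$ and $sz\le q$ with $y\ne z$. A common lower bound of $p,q$ is comparable with $sy$ and is not $\ge sy$, so it is $\le s$.

(iv) Only surjectivity remains. Let $\xi<\pi q$, so that $\xi x<\pi(qy)$. Then $\pi(qy)$ has a term with $\xi x$ as the value of a subterm on its leftmost branch. This property passes to expansions. Also, every expansion of the projection of a term is the projection of an expansion of that term. So Theorem 1(iii) gives an $sz<qy$ with $\pi(sz)=\xi x$. By (ii), $s<q$ and $\pi s=\xi$. ∎

The unique generator $\le p$ is the *leading generator* of $p$. Write $p\preceq q$ if $p\le q$ or $p$ and $q$ clash, that is, if $q<p$ fails. This relation is not transitive.

An *$r$-word* is an expression $ra_0\cdots a_{n-1}*a_n$ with $r,a_i\in\mathcal P$. The $a_i$ are its *quotients*, and its *partial products* are $u_{-1}=r$ and $u_i=u_{i-1}a_i$. For $i\ge1$ the *bound* of $a_i$ is $u_{i-2}$. The word is *admissible* if $a_i\preceq u_{i-2}$ for $1\le i\le n$. It is *normal* if, in addition, $a_n\ne u_{n-2}$ when $n\ge1$ and $*=\circ$. Since $u_{n-1}\circ u_{n-2}=u_{n-2}\circ a_{n-1}$, an admissible word can be made normal, without changing its value, by dropping quotients from the end.

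The first part of the main theorem says that every $q>r$ is the value of a normal $r$-word. This cannot be read off from $\pi q$. For distinct generators $y_i$, the word $y_1y_2(y_3y_4)$ is normal and has two quotients, while its projection $xx(xx)=x(xx)$ has a normal word with one.

**Lemma 3.**

(i) *Suppose $ug\le q\preceq u\circ g$. Then $g$ is the greatest $a$ with $ua\le q$. If also $g\preceq g'$, then $q\preceq u\circ g'$.*

(ii) *If $q=ra_0\cdots a_{n-1}*a_n$ is admissible, then $u_{i-1}a_i\le q\preceq u_{i-1}\circ a_i$ for each $i$. If no quotient clashes with its bound, then $q\le r\circ a_0$.*

(iii) *An element has at most one normal $r$-word.*

*Proof.* (i) If $ua\le q$, then $a$ is comparable with $g$, and $a>g$ would give $u\circ g<q$. If $g\le g'$, then $u\circ g\le u\circ g'$, so $u\circ g'<q$ is impossible. If $g$ and $g'$ clash, then so do $ug$ and $ug'$, and hence so do $q$ and $u\circ g'$.

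(ii) Put $E_i=u_{i-1}\circ a_i=u_i\circ u_{i-1}$. Then $q\le E_n$, and (i) takes us from $q\preceq E_{i+1}$ to $q\preceq E_i$. If no quotient clashes with its bound, then $E_n\le\dots\le E_0$.

(iii) By (i) and (ii), two normal words for $q$ have the same quotients as far as both go. If they have the same length, they have the same last operation, since $u_n<E_n$. Suppose one stops at $a_i$ and the other at $a_n$, where $i<n$. Then $q>u_i$, so $q=E_i=u_i\circ u_{i-1}$. By (i), $a_{i+1}=u_{i-1}$, and so $q=E_{i+1}$. Continuing, we get $a_n=u_{n-2}$ and $q=E_n$, so the longer word is not normal. ∎

Laver's theorem enters only through the next lemma.

**Lemma 4.** *Suppose $u<w\le u\circ e$. Then $w$ has a $u$-word $ue_0\cdots e_{m-1}*e_m$ in which $e_0\le e$, every later quotient is $\le$ its bound, and $h_{\pi u}(\pi e_j)<h_{\pi u}(\pi w)$ for all $j$.*

*Proof.* Write $\pi w=(\pi u)\xi_0\cdots\xi_{m-1}*\xi_m$ as in Theorem 1(v). By Lemma 2(i), $\xi_0\le\pi e$. Using Lemma 2(iv), lift $\xi_0$ to some $e_0\le e$. Then lift each later $\xi_j$ in turn to some $e_j\le ue_0\cdots e_{j-2}$. By Lemma 3(ii) the value of the resulting word is $\le u\circ e_0\le u\circ e$. It has the same projection as $w$, so it equals $w$. ∎

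Let $\mathbb Z\mathcal A$ be the free abelian group with basis $\{[c]:c\in\mathcal A\}$. The semigroup $(\mathcal P,\circ)$ acts on it by $p[c]=[pc]$. The derivative below is an analogue of Fox's [5]. A related device is in [3], where Dehornoy labels the letters of an iterated conjugate in a free group by members of a free left distributive algebra.

**Lemma 5.** *There is a map $\partial:\mathcal P\cup\{1\}\to\mathbb Z\mathcal A$ with $\partial 1=0$, $\partial y=[y]$, and*
$$\partial(p\circ q)=\partial p+p\,\partial q,\qquad \partial(pq)=\partial p+p\,\partial q-(pq)\,\partial p .$$
*Let $\partial_cp$ be the coefficient of $[c]$ in $\partial p$.*

(i) *If $p\le q$, then $\partial_cq=\partial_cp$ unless $c>p$.*

(ii) *If $sy\le q$, then $\partial_{sy}q=\partial_{sy}s+1$, and $\partial_cq=\partial_cs$ unless $c\ge sy$.*

(iii) *If $p$ is given by a term with $k$ occurrences of generators, then $\partial p$ has fewer than $2^k$ nonzero coefficients.*

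*Proof.* On $\mathcal P\times\mathbb Z\mathcal A$ define
$$(p,\alpha)\circ(q,\beta)=(p\circ q,\ \alpha+p\beta),\qquad (p,\alpha)(q,\beta)=(pq,\ \alpha+p\beta-(pq)\alpha).$$
The first operation is associative. For $P=(p,\alpha)$ and $Q=(q,\beta)$, the product $PQ$ is the only pair $Z$ with first coordinate $pq$ such that $Z\circ P=P\circ Q$. The two remaining laws of $\Sigma$ therefore follow from
$$P(QR)\circ P\circ Q=P\circ Q\circ R,\qquad PQ\circ PR\circ P=P\circ Q\circ R.$$
So $y\mapsto(y,[y])$ extends to a homomorphism $p\mapsto(p,\partial p)$.

Part (i) holds because $\partial(p*e)-\partial p$ involves only elements above $p$. Part (ii) follows from (i) and the equation $\partial(sy)-\partial s=[sy]-(sy)\,\partial s$. For (iii), the sum of the absolute values of the coefficients satisfies $\|\partial(p*q)\|\le2\|\partial p\|+\|\partial q\|$, so by induction it is at most $2^k-1$. ∎

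A *branch* is a nonempty, downward closed chain $B\subseteq\mathcal P$. For $r\in B\cup\{1\}$ put
$$N(r,B)=\{c\in B\cap\mathcal A:\ c>r,\ \partial_cc\ne\partial_cr\},\qquad \nu(r,B)=|N(r,B)|.$$
By Lemma 5(ii), $ry\in N(r,B)$ whenever $ry\in B$. When $B=\{p:p\le q\}$ we write $\nu(r,q)$. In that case $\partial_cc=\partial_cq$ for $c\in B\cap\mathcal A$, so $N(r,B)$ lies in the support of $\partial q-\partial r$. Thus $\nu(r,q)$ is finite. For any branch $B$, the set $B/u=\{b\in\mathcal P:ub\in B\}$ is a branch if it is nonempty.

Call a quotient of an admissible word *free* if it is $a_0$ or if it clashes with its bound. If it clashes with its bound at $s\ne1$, its *pivot* is $s$. The pivot of any other free quotient is its leading generator.

**Lemma 6.** *Let $ra_0\cdots a_n$ be an admissible word whose value lies in a branch $B$, with $\nu(r,B)$ finite. Suppose $a_n$ is free, with pivot $t$, and put $u=u_{n-1}$. Then $\nu(t,B/u)<\nu(r,B)$, and $N(r,B)$ has a member $c$ with $u<c\le ua_n$.*

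*Proof.* Let $s=1$ if $n=0$. Otherwise let $a_n$ and $u_{n-2}$ clash at $s$. Take $y$ with $sy\le a_n$. We claim that for every $b\in\mathcal A$ with $b\ge sy$,
$$\partial_{ub}(ub)-\partial_{ub}r=\partial_bb-\partial_bs.\tag{1}$$
For $n=0$ this follows from $\partial(rb)-\partial r=r\,\partial b-(rb)\,\partial r$.

Let $n\ge1$. Since $u_{i-1}\circ a_i=u_i\circ u_{i-1}$, we have for every $e$
$$\partial(u_i\circ e)-\partial(u_{i-1}\circ a_i)=u_i(\partial e-\partial u_{i-1}).$$
Adding such equations gives
$$\partial(ub)-\partial r=r\,\partial a_0+\sum_{i=0}^{n-2}u_i(\partial a_{i+1}-\partial u_{i-1})+u(\partial b-\partial u_{n-2})-(ub)\,\partial u .$$
The word $ra_0\cdots a_{n-1}b$ is admissible. By Lemma 3, for $-1\le i\le n-2$ the greatest member of $u_i\mathcal P$ that is $\le ub$ is $u_{i+1}$, and $u_{i+1}<ub$. Hence $ub\notin u_i\mathcal P$. The last summand involves only elements above $ub$. So the coefficient of $[ub]$ on the right is $\partial_bb-\partial_bu_{n-2}$. Now $sz\le u_{n-2}$ for some $z\neq y$, and $b$ is not $\ge sz$. So $\partial_bu_{n-2}=\partial_bs$ by Lemma 5(ii). This proves (1).

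Every member of $B/u$ above $s$ is $\ge sy$. So by (1), the map $b\mapsto ub$ is an injection of $N(s,B/u)$ into $N(r,B)$, and we may take $c=u(sy)$.

If $s=1$, then $t=y$ and $N(t,B/u)=N(s,B/u)\setminus\{y\}$. If $s\ne1$, then $t=s$ and $n\ge1$. In this case let $y_0$ be the leading generator of $a_0$. Then $ry_0\in N(r,B)$ and $ry_0\le u$, so the injection misses $ry_0$. In both cases $\nu(t,B/u)<\nu(r,B)$. ∎

The next lemma is stated for branches because we do not yet know that $\{b:ub\le q\}$ has a greatest element.

**Lemma 7.** *Let $B$ be a branch, let $r\in B$, and suppose $\nu(r,B)$ is finite. Then $B$ has an upper bound in $\mathcal P$. If $B$ has a greatest element $q>r$, then $q$ has a normal $r$-word.*

*Proof.* We use induction on $\nu(r,B)$, for all $r$ and $B$ at once. We may assume that $r$ is not the greatest element of $B$, so $ry\in B$ for some $y$. Thus there is an admissible word $ra_0\cdots a_n$ with value in $B$ and with $a_n$ free.

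Given such a word, put $u=u_{n-1}$. By Lemma 6 and the induction hypothesis, $B/u$ has an upper bound $e$. Note that the word remains admissible if $a_n$ is replaced by any element $\ge a_n$.

*Case 1: $u\circ e$ is an upper bound of $B$.* The first assertion holds. If $q$ is the greatest element of $B$, write $q=ue_0\cdots e_{m-1}*e_m$ by Lemma 4. Since $ua_n\le q$, Lemma 3 gives $e_0\ge a_n$. So $ra_0\cdots a_{n-1}e_0\cdots e_{m-1}*e_m$ is an admissible word for $q$, and it can be made normal.

*Case 2: some $w\in B$ is not $\le u\circ e$.* If $u\circ e<w$, then $u(ey)\in B$ for some $y$, contrary to the choice of $e$. So $w$ and $u\circ e$ clash, say $sy\le w$ and $sz\le u\circ e$ with $y\ne z$. The element $ua_n$ is below $u\circ e$ and comparable with $w$. Hence it is below $w$, and so $ua_n\le s$.

By Lemma 4, write $sz=ue_0\cdots e_m$; the last operation is a product because $sz\in\mathcal A$. As before, $e_0\ge a_n$. Write $e_m=s'z$ and $u'=ue_0\cdots e_{m-1}$. Then $s=u'\circ s'$, so
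$$u'(s'y)=sy\in B.$$
If $m=0$, then $s'y\in B/u$, so both $s'y$ and $s'z$ are $\le e$, which is impossible. Hence $m\ge1$. Then $s'z$ is $\le$ its bound, so $s'y$ clashes with that bound. Therefore
$$ra_0\cdots a_{n-1}e_0\cdots e_{m-1}(s'y)$$
is again an admissible word with value in $B$ and with a free last quotient. Its next to last partial product is $u'\ge ua_n$.

Repeat the argument with this word. The intervals $(u,ua_n]$ belonging to the successive words are disjoint, and each meets $N(r,B)$ by Lemma 6. So Case 1 is reached after finitely many repetitions. ∎

We now divide the quotients. For $q$ comparable with $r$, define a term $[q]_r$ recursively. If $q\le r$, it is the single leaf $q$. If $q>r$, take the normal $r$-word of $q$ and make the following substitutions.

(a) A quotient $a$ which is $\le$ its bound is replaced by $[a]_r$.

(b) A free quotient $a$, with pivot $t$, is replaced by $[a]_t$, in which each leaf $d$ with $r<d\le t$ is in turn replaced by $[d]_r$.

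Provided the recursion stops, every leaf of $[q]_r$ is either $\le r$ or a generator.

For arbitrary $p,q\in\mathcal P$ the *$p$-division form* $|q|^p$ is defined similarly. If $q\preceq p$, it is the single leaf $q$. Otherwise take the normal $p$-word of $q$ and substitute as follows.

(a′) A quotient $a$ which is the first one, or is $\le$ its bound, is replaced by $|a|^p$.

(b′) A quotient $a$ which clashes with its bound, with pivot $t$, is replaced by $[a]_t$, in which each leaf $d$ with $p<d\le t$ is in turn replaced by $|d|^p$.

All leaves of $|q|^p$ are $\preceq p$. With one generator (b′) never applies, and $|q|^p$ is the division form of [7].

**Theorem.** *Let $X$ be any nonempty set, and let $p,q\in\mathcal P$.*

(i) *If $p<q$, then $q$ has exactly one normal word $pa_0\cdots a_{n-1}*a_n$, and each $a_i$ is the greatest $a$ with $pa_0\cdots a_{i-1}a\le q$. If $p$ and $q$ are given by terms with $k$ and $l$ occurrences of generators, then fewer than $2^k+2^l$ quotients clash with their bounds.*

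(ii) *The recursion defining $|q|^p$ stops. So does the one defining $[q]_p$, when $p$ and $q$ are comparable. In particular, if $y$ is the leading generator of $q$, then $[q]_y$ is a canonical finite term in the generators with value $q$.*

*Proof.* (i) Existence is Lemma 7. Uniqueness and the description of $a_i$ are Lemma 3. By Lemma 6 there are at most $\nu(p,q)$ free quotients, and $\nu(p,q)<2^k+2^l$ by Lemma 5(iii).

(ii) We first treat $[q]_r$ for all $r<q$, by induction on $\nu(r,q)$. Let $ra_0\cdots a_{n-1}*a_n$ be the normal word of $q$. Put $v_i=u_i$ for $-1\le i<n$, and $v_n=q$. By a second induction, on $i$, we show that $[c]_r$ is finite for all $c\le v_i$. This is trivial for $i=-1$.

Let $i\ge0$, $u=u_{i-1}$ and $u<c\le v_i$. We use a third induction, on $h_{\pi u}(\pi c)$. Since $c\le u\circ a_i$, Lemma 4 gives $c=ue_0\cdots e_{m-1}*e_m$ with $e_0\le a_i$. The word
$$ra_0\cdots a_{i-1}e_0\cdots e_{m-1}*e_m$$
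is admissible, and the normal $r$-word of $c$ is obtained from it by dropping quotients from the end. Let $a$ be a quotient of that normal word.

Suppose $a$ is $\le$ its bound. If $a\le u$, then $[a]_r$ is finite by the second induction. Otherwise $a=e_j$ for some $j\ge1$, and $u<a<c$, so $[a]_r$ is finite by the third.

Suppose $a$ is free, with pivot $t$. Then $a$ is one of $a_0,\dots,a_{i-1},e_0$. Lemma 6, applied to the branch below $q$, gives $\nu(t,a)<\nu(r,q)$. So $[a]_t$ is finite by the first induction. If any of its leaves must be replaced, then $t$ is the point at which $a$ clashes with its bound, and that bound is $\le u$. So the replacements are finite by the second induction. This completes the proof for $[q]_r$.

For $|q|^p$, use induction on the least $k$ with $\pi q<(\pi p)^{(k)}$, which exists by Theorem 1(iv). We may assume $q>p$, so $k\ge1$. Run the second and third inductions as above, with $r=p$, to show that $|c|^p$ is finite for all $c\le q$. The terms $[a]_t$ are now known to be finite, so the only change concerns the first quotient $a$ of $c$. It satisfies $pa\le q$, whence $\pi a<(\pi p)^{(k-1)}$, and $|a|^p$ is finite by the induction on $k$. ∎

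For $a,c\in\mathcal A$, call $a$ a *left divisor* of $c$ if $c\in a\mathcal A$. One more lemma is needed for the application.

**Lemma 8.** *Let $u,e,f,g,v\in\mathcal P$.*

(i) *Suppose $g\notin u\mathcal P$ and $(ue)g\le v\preceq ue\circ g$. Then $ue'<v\preceq u\circ e'$ for some $e'\in\{e\}\cup(e\circ\mathcal P)$. In particular $v\notin u\mathcal P$.*

(ii) *If $e\circ f\in u\mathcal P$, then $e\in u\mathcal P$.*

*Proof.* (i) If $g\preceq u$, put $e'=e$ and $g'=u$; then $ue'<v$. Otherwise the theorem and Lemma 3(ii) give an $a$ with $ua\le g\preceq u\circ a$, and $ua\ne g$ by hypothesis. Put $e'=e\circ a$ and $g'=u\circ a$. Then $ue'=ue\circ ua<(ue)g\le v$, by Lemma 2(i).

In both cases $g\preceq g'$ and $ue\circ g'=u\circ e'$. By Lemma 3(i), $v\preceq u\circ e'$, and $ue'$ is the greatest member of $u\mathcal P$ that is $\le v$.

(ii) A member of $u\mathcal P$ is a composition of members of $u\mathcal A$. For $a,b\in\mathcal A$ with $a\in u\mathcal A$, we have $b\in u\mathcal A$ if and only if $ab\in u\mathcal A$. One direction is the left distributive law, and the other is (i) with $g=b$ and $v=ab$. So the relations of Theorem 1(i), used in either direction, preserve the property that all factors lie in $u\mathcal A$. Hence every way of writing $e\circ f$ as a composition of members of $\mathcal A$ has this property, and $e\in u\mathcal P$. ∎

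**Corollary (Moody's conjecture).** *Let $a,b,c,d$ belong to a free left distributive algebra on any number of generators, and let $ab=cd$. If $a$ and $b$ have no common left divisor, and $c$ and $d$ have no common left divisor, then $a=c$ and $b=d$.*

*Proof.* Put $v=ab=cd$. The elements $a$ and $c$ are comparable, and $a=c$ implies $b=d$. By symmetry it is enough to show that if $a<c$, then $c$ and $d$ have a common left divisor.

Let $c=ae_0\cdots e_n$ be the normal $a$-word of $c$, with partial products $u_{-1}=a,\dots,u_n=c$. Suppose $d\notin u_{n-1}\mathcal P$. For $i=n,n-1,\dots,0$ we find $g_i\notin u_{i-1}\mathcal P$ such that
$$u_ig_i\le v\preceq u_i\circ g_i .$$
Take $g_n=d$. Given $g_i$ with $i\ge1$, Lemma 8(i) supplies $g_{i-1}\in\{e_i\}\cup(e_i\circ\mathcal P)$ satisfying the displayed relations for $i-1$. Since $e_i\preceq u_{i-2}$, we have $e_i\notin u_{i-2}\mathcal P$. So $g_{i-1}\notin u_{i-2}\mathcal P$, by Lemma 8(ii).

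At $i=0$, Lemma 8(i) gives $v\notin a\mathcal P$, a contradiction. Hence $c$ and $d$ both lie in $u_{n-1}\mathcal A$. Write $u_{n-1}$ as a composition of members of $\mathcal A$. Its first factor is a common left divisor of $c$ and $d$. ∎

**Remarks.** By part (i) of the theorem one may also divide every quotient above $p$ by $p$ itself, including those that clash with their bounds, and each single division stops. We have not proved that the resulting tree is finite when $X$ has more than one element. For a quotient $a$ with pivot $t$, Lemma 6 bounds $\nu(t,a)$ but not $\nu(p,a)$, and this is the reason for rule (b′).

The proof of the corollary shows that if $c$ and $d$ have no common left divisor, then $c$ is the least left divisor of $cd$. It does not settle whether the left divisors of an element are always well ordered (see [10]).
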